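\documentclass[aps,pre,preprint,amssymb,amsmath]{revtex4-1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Lifetime of the quasi-independence approximation and an exact criterion for its persistence in assemblies of delay-coupled excitable units}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study when the spatial averages of $N$ noisy, delay-coupled FitzHugh-Nagumo units may be replaced by their expectations. For arbitrary coupling, delay and noise intensity $D$, we prove that no collective motion is compatible with this quasi-independence approximation beyond times of order $N/D$. We then show that the approximation holds for all times, with the central-limit accuracy, if and only if the stationary state of the infinite assembly is globally attracting and a scalar characteristic function has no zero in the closed right half-plane. Neither result uses a Gaussian assumption or a small parameter. The noise-induced bistability of the reduced Gaussian model, previously proposed as the indicator of failure, is proved to be neither necessary nor sufficient for the loss of time-uniform quasi-independence.
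\end{abstract}

\maketitle

Large assemblies of excitable units with noise and transmission delays are usually described through a few macroscopic variables. A common reduction \cite{ZSSN,BRTV} has two steps. Spatial averages are first identified with expectations, which is the quasi-independence approximation (QIA). The moment hierarchy is then closed by a Gaussian assumption. Franovi\'c, Todorovi\'c, Vasovi\'c and Buri\'c \cite{FTVB} examined both steps for FitzHugh-Nagumo units. Their main conclusion, drawn from simulations and a bifurcation analysis, is that the failure of QIA is signalled by noise-induced bistability of the resulting mean-field (MF) model.

The rigorous theory has since grown considerably. On a fixed time interval, the assembly converges to a McKean-Vlasov equation \cite{Szn,Tou,BFT}, so the real question concerns long times. For FitzHugh-Nagumo units without delay, weak interaction gives a stable stationary state \cite{MQT} and convergence uniform in time \cite{CLB}. Faugeras and Veltz \cite{FV} proved a principle of linearized stability at arbitrary coupling, with noise in both variables. For other classes of diffusions, Cormier \cite{Cor} expressed local stability through the zeros of an analytic function, and such equilibria are known to be metastable at finite $N$ \cite{CC}. Closest to our criterion is the theorem of Delarue and Tse \cite{DT}. For nondegenerate diffusions on the torus, they show that global attraction and linear stability are \emph{sufficient} for optimal time-uniform estimates. For gradient systems, the long-time problem has also been related to phase transitions through the free energy \cite{DGPS}, a tool not available here.

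The oscillatory regime has been treated perturbatively. Lu\c{c}on and Poquet constructed periodic solutions in a slow-fast limit \cite{LP1} and showed that, near such stable cycles, the collective phase diffuses on times of order $N$ \cite{LP2}. The finite-dimensional weak-noise counterpart is given in \cite{GPS}.

Here we obtain an upper bound on the lifetime of QIA, and a condition for its persistence that is both necessary and sufficient. Both hold for all parameters of the model of \cite{FTVB}, which has delay, degenerate noise and a non-gradient, non-Lipschitz drift. To our knowledge, the lifetime bound and the necessity of the criterion are new even without delay. The sufficiency carries the principle of \cite{DT} over to this setting by a different proof. The lifetime bound borrows the idea behind thermodynamic uncertainty relations: one rescales time and applies an information inequality \cite{HV,DS,KS,FG}. Relations of another form exist for delayed systems \cite{VH}. What we add is a dilation of time that leaves the delay and the noise intensity unchanged, and whose cost per unit and per time is bounded independently of $N$ and $t$.

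Section \ref{s1} states the results and prepares four estimates. Section \ref{s2} proves the lifetime bound, and section \ref{s3} proves the criterion. Section \ref{s4} compares the criterion with the bistability of the MF model. Section \ref{s5} summarizes what is settled and what is not.

\section{Exact system, limit equation and forms of QIA} \label{s1}
\subsection{The exact system and its limit}

With $f(x)=(1-c)x-x^3/3$, the system of \cite{FTVB} reads
\begin{equation}
\epsilon\dot x_i=f(x_i)-y_i+cX(t-\tau),\qquad dy_i=(x_i+b)\,dt+\sqrt{2D}\,dW_i, \label{sys}
\end{equation}
where $i=1,\dots,N$, the $W_i$ are independent Wiener processes, and $X,Y$ are the spatial averages of $x_i,y_i$. We allow any $\epsilon,D>0$, $c,\tau\ge0$ and real $b$. Write $z=(x,y)$, $\mu^N_t=N^{-1}\sum_i\delta_{z_i(t)}$ and $\la\mu,g\ra=\int g\,d\mu$.

An initial datum consists of independent, possibly deterministic, points $z_i(0)$, independent of the noise, and a deterministic piecewise continuous history $X=\varphi$ on $[-\tau,0)$. To it we attach the pair $(\mu,\varphi)$, where $\mu$ is the average of the laws of the $z_i(0)$. A set $\cB$ of pairs is called \emph{bounded} if
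\begin{equation*}
\sup_{\cB}\Big(\la\mu,e^{n|z|}\ra+\int_{-\tau}^0e^{n|\varphi(s)|}ds\Big)<\infty\quad\text{for every }n.
\end{equation*}
Compactly supported and Gaussian data are thus admitted. The \emph{limit equation} is
\begin{equation}
\epsilon\dot x=f(x)-y+c\,m(t-\tau),\qquad dy=(x+b)\,dt+\sqrt{2D}\,dW,\qquad m(t)=Ex(t), \label{lim}
\end{equation}
with $z(0)$ of law $\mu$ and $m=\varphi$ on $[-\tau,0)$. The law of $z(t)$ is denoted by $\mu_t$.

A unit receiving an input $I$ has the generator
$L_I=\epsilon^{-1}(f(x)-y+I)\partial_x+(x+b)\partial_y+D\partial_y^2$.
Take two units with the same noise and inputs $I,I'$. Differentiating $\epsilon(x-x')^2+(y-y')^2$ and using $df/dx\le1$ gives
\begin{equation}
|z(t)-z'(t)|^2\le Ce^{Ct}\Big(|z(0)-z'(0)|^2+\int_0^t|I-I'|^2ds\Big). \label{lip}
\end{equation}
This estimate excludes blow-up and, by Picard iteration on the input, gives unique solutions of \eqref{sys} and \eqref{lim}.

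Any stationary solution of \eqref{lim} has $m=-b$. Let $P_t$ be the semigroup generated by $L=L_{-cb}$. By Lemma 4 below it has a unique invariant law $\pi$, and stationarity of $y$ forces $\la\pi,x\ra=-b$. Thus $\pi$ is the unique stationary state. Its response function and characteristic function are
\begin{equation}
k(t)=\epsilon^{-1}\la\pi,\partial_xP_tx\ra,\quad \chi(\lambda)=\int_0^\infty e^{-\lambda t}k(t)\,dt,\quad \Delta(\lambda)=1-ce^{-\lambda\tau}\chi(\lambda). \label{char}
\end{equation}
Note that $\chi$ is a property of a single unit and does not depend on $\tau$.

Finally, the bistability criterion of \cite{FTVB} refers to the Gaussian MF model with the second moments set to their stationary values:
\begin{gather}
\epsilon\dot m_x=F(m_x)-m_y+c\,[m_x(t-\tau)-m_x],\qquad \dot m_y=m_x+b, \label{mf}\\
F(u)=u-\frac{u^3}{3}-u\,s_x(u),\qquad s_x(u)=\tfrac12\Big[1-c-u^2+\sqrt{(1-c-u^2)^2+4D}\Big].\nonumber
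\end{gather}

\subsection{Formulation of QIA and of the results}

In \cite{FTVB}, QIA is the statement that $X(t)\approx Ex_i(t)$ and $Y(t)\approx Ey_i(t)$ at each $t$, and it is motivated by the law of large numbers and the central limit theorem. For identically distributed units its mean-square error is
$v_N(t)=\Var X(t)+\Var Y(t)$.
On a fixed time interval $v_N=O(1/N)$ always holds (Lemma 2), so only a time-uniform version can fail. There are three natural ones. Each is required for every bounded $\cB$, with the supremum taken over $t\ge0$ and over all data in $\cB$:
\begin{itemize}
\item[(Q0)] $\sup v_N(t)\to0$ as $N\to\infty$;
\item[(U)] $\sup E\big[(X(t)-m(t))^2+(Y(t)-\la\mu_t,y\ra)^2\big]\to0$ as $N\to\infty$;
\item[(Q1)] $\sup v_N(t)\le C/N$ for all $N$.
\end{itemize}
We compare them with two properties of the limit equation:
\begin{itemize}
\item[(R)] $m(t)\to-b$ as $t\to\infty$, uniformly on every bounded $\cB$;
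\item[(S)] $\Delta(\lambda)\neq0$ whenever $\Rea\lambda\ge0$.
\end{itemize}
As shown in section \ref{s3}, (R) means that $\pi$ attracts every bounded set.

\medskip\noindent\textbf{Theorem 1. (Lifetime)} {\it Let $g$ be a polynomial, $A(t)=\la\mu_t^N,g\ra$, $\cB$ a bounded set and $D_0>0$. There is a constant $K$ such that for all $N$, all $D\le D_0$, all data in $\cB$ and all $t\ge\max(1,4\tau)$,
\begin{equation}
\Big(\frac{d}{dt}EA(t)\Big)^2\le K\Big(\frac{N\Var A(t)}{Dt}+\frac1{t^2}\Big). \label{tur}
\end{equation}
In particular, with another such constant,}
\begin{equation}
0\le E(X(t)+b)^2-\Var X(t)=(EX(t)+b)^2\le \frac{KN}{Dt}. \label{life}
\end{equation}

For $t\gg N/D$, the error of QIA therefore equals the whole mean-square amplitude of the collective motion. This applies to periodic, chaotic and multistable regimes alike.

\medskip\noindent\textbf{Theorem 2. (Criterion)} {\it For all values of the parameters:

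(a) {\rm(U)} holds if and only if {\rm(R)} holds.

(b) {\rm(Q1)} holds if and only if {\rm(R)} and {\rm(S)} hold. In that case the supremum in {\rm(U)} is $O(1/N)$.

(c) If $\Delta$ has a zero with $\Rea\lambda>0$, then even {\rm(Q0)} fails, already for independent units of law $\pi$ with $\varphi\equiv-b$.}

\medskip
In particular (Q1) implies (U), which implies (Q0).

\medskip\noindent\textbf{Theorem 3. (Bistability)} {\it Let $\epsilon=0.01$ and $\tau=0$.

(a) For $b=1.05$ there is $D>0$ such that, for all sufficiently small $c>0$, model \eqref{mf} has both a stable fixed point and a stable limit cycle, while {\rm(Q1)} holds.

(b) For $c=3$, $b=\sqrt{1+D/10}$ and all sufficiently small $D>0$, the fixed point of \eqref{mf} is stable and attracts every orbit, while {\rm(Q0)} fails.}

\subsection{Four estimates}

We write $\|\cdot\|_p$ for the $L^p$ norm over realizations. The positive constants $C,\kappa,\gamma$ may change from line to line. They may depend on the parameters and on $\cB$, but never on $N$ or $t$. Test functions are smooth, with every derivative growing at most exponentially, and
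$|g|_{j,n}=\sup_ze^{-n|z|}\sum_{i\le j}|\nabla^ig(z)|$.

\medskip\noindent\textbf{Lemma 1.} {\it Let $\cB$ be bounded. For each $n$, $E\la\mu^N_t,e^{n|z|}\ra$ and $\la\mu_t,e^{n|z|}\ra$ are bounded uniformly in $N,t$ and in $b,c,D$ from bounded sets. There is a bounded $\cB'$ such that, for each $t$, the state $(\mu_t^N,X|_{[t-\tau,t)})$ lies in $\cB'$ with probability at least $1-N^{-2}$. Moreover, $\sup_{s\le t}\la\mu_s^N,e^{n|z|}\ra\le C$ with probability at least $1-C(1+t)/N$.}

\emph{Proof.} Put $\psi(y)=y(1+y^2)^{-1/3}$ and $H=H_0+\epsilon x^2/2+y^2/2+\epsilon x\psi(y)$. Choose $H_0$ so that $H\ge1$ and $H$ is comparable to $1+|z|^2$. Then
\begin{equation*}
L_IH=xf+\psi f-y\psi+(x+\psi)I+by+\epsilon\psi'x(x+b)+D(1+\epsilon x\psi'').
\end{equation*}
Here $\psi',\psi''$ are bounded, $y\psi\ge|y|^{4/3}-1$, and $|\psi x^3|/3\le x^4/4+|y|^{4/3}/12$. Young's inequality gives
\begin{equation}
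L_IH\le C-\kappa H^{2/3}+C|I|^{4/3}. \label{H}
\end{equation}
Since $(\partial_yH)^2\le CH$, we have $L_Ie^{n\sqrt H}\le-2e^{n\sqrt H}$ once $\sqrt H$ exceeds a multiple of $1+|I|$. Hence $L_Ie^{n\sqrt H}\le-2e^{n\sqrt H}+Ce^{C_n|I|}$ for some $C_n\ge1$.

Let $M=cC_n+n$. We have $L_I\cosh Mx\le-\cosh Mx$ once $|x|^3\ge C(1+|y|+|I|)$. Elsewhere,
\begin{equation*}
(L_I+1)\cosh Mx\le e^{C(1+|y|+|I|)^{1/3}}\le C+e^{n\sqrt H}+e^{|I|}.
\end{equation*}
So $V=e^{n\sqrt H}+\cosh Mx$ satisfies, for every $\eta>0$ and every real $u$,
\begin{equation}
L_{cu}V\le-V+\eta\cosh Mu+C_\eta . \label{V}
\end{equation}
Take $\eta=e^{-\tau/2}/2$ and
\begin{equation*}
\mathcal A_n(t)=\la\mu_t^N,V\ra+\eta\int_{t-\tau}^te^{(s-t+\tau)/2}\cosh MX(s)\,ds .
\end{equation*}
Jensen's inequality gives $\cosh MX(t)\le\la\mu^N_t,V\ra$. Thus $d\mathcal A_n\le(C-\mathcal A_n/2)\,dt+d\mathcal M$ with a local martingale $\mathcal M$. Localization yields the moment bounds, and the same computation applies to \eqref{lim}.

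By these bounds, $N\,d\la\mathcal M\ra/dt$ is bounded in every $L^p$. Also $\|\mathcal A_n(0)-E\mathcal A_n(0)\|_4\le CN^{-1/2}$ by independence, and
\begin{equation*}
\mathcal A_n(t)\le\mathcal A_n(0)+2C+\int_0^te^{-(t-s)/2}d\mathcal M(s).
\end{equation*}
Burkholder's inequality gives $\|(\mathcal A_n(t)-C'_n)_+\|_4\le C'_nN^{-1/2}$. Therefore $\mathcal A_n(t)>C'_n(1+2^{n/4})$ has probability at most $2^{-n}N^{-2}$, and summation over $n\ge1$ yields $\cB'$. The stochastic integral is at most $2\sup_{s\le t}|\mathcal M(s)|$, so Doob's inequality gives the last claim. \eop

\medskip\noindent\textbf{Lemma 2.} {\it For $t\le T$ and $p\ge2$, $\|\la\mu^N_t-\mu_t,g\ra\|_p\le C_{T,p,n}|g|_{1,n}N^{-1/2}$.}

\emph{Proof.} We use the standard coupling \cite{Szn}. Let $\bar z_i$ have the initial value and the noise of $z_i$, but the input $cm(t-\tau)$. The $\bar z_i(t)$ are independent and their laws average to $\mu_t$. By the Marcinkiewicz-Zygmund inequality, the claim holds for their empirical measure. By \eqref{lip}, $\max_i|z_i-\bar z_i|^2\le C_T\int_0^t|X-m|^2ds$. Hence $\|X-m\|_p^2\le C_T\int_0^t\|X-m\|_p^2ds+C/N$. Gronwall's lemma, the mean value theorem and Lemma 1 complete the proof. \eop

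\medskip\noindent\textbf{Lemma 3.} {\it Let $\tilde z$ solve \eqref{sys} with the same datum as $z$, but with additional adapted drifts $u_i$ in the equations for $y_i$. Put $\mathcal E=(4D)^{-1}E\int_0^t\sum_iu_i^2ds$. For any functional $\Psi$ of the path on $[0,t]$ and any constant $a$,
\begin{equation*}
|E\Psi(\tilde z)-E\Psi(z)|^2\le2\mathcal E\,\big[E(\Psi(z)-a)^2+E(\Psi(\tilde z)-a)^2\big].
\end{equation*}
The two path laws have a common part of mass at least $e^{-\mathcal E}/2$. The same holds for one unit with a prescribed input.}

\emph{Proof.} The solution is a measurable function of the datum and the driving path. By the entropy form of Girsanov's theorem \cite{Leh}, the relative entropy of the law of $\tilde z$ with respect to that of $z$ is therefore at most $\mathcal E$. If $q,\tilde q$ are their densities with respect to a common measure, Jensen's inequality gives $\int\sqrt{q\tilde q}\ge e^{-\mathcal E/2}$. It follows that $\int(\sqrt q-\sqrt{\tilde q})^2\le\mathcal E$ and $\int\min(q,\tilde q)\ge e^{-\mathcal E}/2$. Now apply the Cauchy-Schwarz inequality to $\int(\Psi-a)(\sqrt q+\sqrt{\tilde q})(\sqrt q-\sqrt{\tilde q})$. \eop

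\medskip\noindent\textbf{Lemma 4.} {\it Let $P_{s,t}$ be the propagator of one unit whose input is either $-cb$, or $cm(\cdot-\tau)$ with data in $\cB$. It preserves the test functions. For each $n$ there is $n'$ such that
\begin{equation}
|P_{s,t}g-(P_{s,t}g)(0)|_{j,n'}\le Ce^{-\gamma(t-s)}|g|_{j,n},\qquad j=0,1,2. \label{erg}
\end{equation}
The semigroup $P_t$ has a unique invariant law $\pi$, which has all exponential moments. The constants for $P_t$ are uniform in $c\in[0,1]$.}

\emph{Proof.} By \eqref{lip}, the Jacobian $J$ of the flow is bounded on finite intervals by a deterministic constant. Higher derivatives solve the same linear equation, with sources polynomial in $x$ and in the lower derivatives. This proves the first claim, and \eqref{erg} for $t-s\le2$.

For longer times we use a coupling by change of measure, in the spirit of \cite{GW}. Let $z(\cdot)$ start from $z=(x,y)$ at time $s$, and let $z'=(x',y')$. Let $r$ be the cubic polynomial with
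\begin{equation*}
r(s)=x'-x,\quad\epsilon\dot r(s)=f(x')-y'-f(x)+y,\quad r(s+1)=\dot r(s+1)=0 .
\end{equation*}
Along the path put $\tilde x=x+r$ and $\tilde y=y+f(x+r)-f(x)-\epsilon\dot r$. Then $\tilde z(s)=z'$ and $\tilde z(s+1)=z(s+1)$. The process $\tilde z$ solves the equations of the unit with the additional drift $u=\frac{d}{dt}(\tilde y-y)-r$, for which
\begin{equation}
\mathcal E\le C|z-z'|^2e^{C(|z|+|z'|)}. \label{cost}
\end{equation}

By \eqref{V}, $P_{s,s+1}V\le e^{-1}V+C_1$. By Lemma 3, the laws $P_{s,s+1}(z,\cdot)$ and $P_{s,s+1}(z',\cdot)$ share a mass $\alpha>0$ whenever $V(z)+V(z')\le8C_1$. As in \cite{HM}, the maximal coupling then contracts the distance $[2+\beta V(z)+\beta V(z')]1_{z\ne z'}$, with $\beta=\alpha/(2C_1)$, by a factor less than one and independent of $s$. Iterating,
\begin{equation*}
\|P_{s,t}(z,\cdot)-P_{s,t}(z',\cdot)\|_{TV}\le Ce^{-\gamma(t-s)}(V(z)+V(z')).
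\end{equation*}
Together with \eqref{V}, this gives the statements on $\pi$ and, by the Cauchy-Schwarz inequality, the case $j=0$.

Let $G=P_{s+1,t}g$. The case $j=1$ follows from Lemma 3 and \eqref{cost}, with $\Psi=G(z(s+1))$ and $a=G(0)$. For $j=2$ write $\nabla P_{s,t}g=E\Psi$, where $\Psi=\nabla G(z(s+1))J$ and $J$ is regarded as a functional of the path of $x$. The paths $z$ and $\tilde z$ end at the same point, and $|J[\tilde x]-J[x]|^2\le C\int_s^{s+1}(\tilde x^2-x^2)^2$. Lemma 3 and the case $j=1$ therefore give the required Lipschitz bound on $\nabla P_{s,t}g$. \eop

\section{Bounding the time over which QIA can hold} \label{s2}

We prove Theorem 1 by showing that a slightly accelerated copy of the assembly is hard to distinguish statistically from the original. A plain change of time is not enough, because it alters the delay, the noise intensity and the noiseless equation for $x_i$. All three defects must be converted into a small drift acting on $y_i$.

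\emph{Proof of Theorem 1.} For $0<\delta<1$ let $\theta(s)=s+\delta(s-2\tau)_+$ and $\hat z_i(s)=z_i(\theta(s))$. The processes $\tilde W_i(s)=\int_0^s\dot\theta^{-1/2}dW_i(\theta)$ are independent Wiener processes in the time-changed filtration, and
\begin{equation*}
\epsilon\frac{d\hat x_i}{ds}=\dot\theta\,\big[f(\hat x_i)-\hat y_i+cX(\theta(s)-\tau)\big],\qquad
d\hat y_i=\dot\theta\,(\hat x_i+b)\,ds+\sqrt{2D\dot\theta}\,d\tilde W_i .
\end{equation*}
Define adapted corrections, all vanishing for $s\le2\tau$, by
\begin{align*}
dq_i&=-q_i\,ds+\sqrt{2D}\,\big(1-\dot\theta^{1/2}\big)\,d\tilde W_i,\\
\epsilon\dot r_i&=-r_i-q_i-\epsilon(\dot\theta-1)\dot x_i(\theta(s))+c\big[X(\theta(s-\tau))-X(\theta(s)-\tau)\big],\\
p_i&=f(\hat x_i+r_i)-f(\hat x_i)+r_i+c\,\bar r(s-\tau),
\end{align*}
where $\bar r=N^{-1}\sum_jr_j$. Put $\tilde x_i=\hat x_i+r_i$ and $\tilde y_i=\hat y_i+q_i+p_i$. Since $\tilde X(s-\tau)=X(\theta(s-\tau))+\bar r(s-\tau)$, substitution gives
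\begin{gather*}
\epsilon\frac{d\tilde x_i}{ds}=f(\tilde x_i)-\tilde y_i+c\tilde X(s-\tau),\qquad
d\tilde y_i=(\tilde x_i+b+u_i)\,ds+\sqrt{2D}\,d\tilde W_i,\\
u_i=(\dot\theta-1)(\hat x_i+b)-q_i-r_i+\dot p_i .
\end{gather*}
The initial datum is unchanged.

Call a family $a_i(s)$ \emph{small} if $N^{-1}\sum_iE|a_i(s)|^n\le C_n\delta^n$ for every $n$, uniformly in $s$, $N$ and $D\le D_0$. The Ornstein-Uhlenbeck processes $q_i$ are small. By Lemma 1, all averaged moments of $\dot x_i$ are bounded at times later than $\tau$. For $s>2\tau$, the times $\theta(s-\tau)$ and $\theta(s)-\tau$ are later than $\tau$ and differ by at most $\delta\tau$. Hence the source in the equation for $r_i$ is small, and so are $r_i$, $\dot r_i$ and $p_i$. H\"older's inequality shows that
\begin{equation*}
\dot p_i=[f'(\hat x_i+r_i)-f'(\hat x_i)]\frac{d\hat x_i}{ds}+[f'(\hat x_i+r_i)+1]\dot r_i+c\,\dot{\bar r}(s-\tau)
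\end{equation*}
is small as well. Thus $u_i$ is small, and $\mathcal E\le CNt\delta^2/D$ in Lemma 3.

Let $\tilde A(t)=N^{-1}\sum_ig(\tilde z_i(t))$, so that $\|\tilde A(t)-A(\theta(t))\|_2\le C\delta$. Lemma 3 with $a=EA(t)$ gives
\begin{equation*}
|EA(\theta(t))-EA(t)|\le C\delta+C\delta\sqrt{Nt/D}\,\big[\Var A(t)+E(\tilde A(t)-a)^2\big]^{1/2}.
\end{equation*}
By It\^o's formula, $EA$ is continuously differentiable for $t>\tau$. Divide by $\delta$ and let $\delta\to0$ at fixed $N$ and $t$. The result is
\begin{equation*}
(t-2\tau)\Big|\frac{d}{dt}EA(t)\Big|\le C+C\sqrt{Nt\Var A(t)/D},
\end{equation*}
which implies \eqref{tur}. For $g=y$ we have $\frac{d}{dt}EY=EX+b$, and $\Var Y$ is bounded by Lemma 1. This gives \eqref{life}. \eop

\medskip
The scale $N/D$ is attained within the family \eqref{sys}. Take $\tau=0$, $b=0$, $c=2$, and start all units at one point of the van der Pol cycle $(x_*,y_*)$. Perturbations transverse to synchrony obey $\epsilon\dot\xi=-(1+x_*^2)\xi-\eta$, $\dot\eta=\xi$. The quantity $\epsilon\xi^2+\eta^2$ strictly decreases over a period, so the synchronous cycle is stable and hyperbolic in $\mathbb R^{2N}$. By symmetry, the derivative of its asymptotic phase with respect to each $y_i$ is $1/N$ times that of a single oscillator.

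The main theorem of \cite{GPS} states that, as $D\to0$, the solution stays near the cycle on times of order $1/D$, and its phase converges to a Brownian motion with constant drift. The variance per unit time is $2D$ times the period average of the sum of the squares of these derivatives. At $t=N/D+O(1)$, the limiting phase is thus Gaussian with a variance independent of $N$. The convolution of $x_*$ with this Gaussian is a nonzero periodic function. So there is $\kappa>0$ such that, for each $N$ and all small enough $D$, $|EX(t)|\ge\kappa$ at some $t\ge N/D$. Consequently $K$ in \eqref{life} cannot in general be replaced by a factor that vanishes as $N\to\infty$ or as $D\to0$.

\section{Deciding the validity of QIA by the dynamics of the limit equation} \label{s3}

This section proves Theorem 2. The tool is a Volterra equation, the finite-$N$ analogue of the one in \cite{Cor}. Let $\zeta=X-m$, which vanishes at negative times, and let $P_{s,t}$ correspond to the input $cm(\cdot-\tau)$. It\^o's formula for $s\mapsto\la\mu_s^N,P_{s,t}g\ra$ gives
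\begin{gather}
\la\mu^N_t-\mu_t,g\ra=h^g(t)+\frac c\epsilon\int_0^t\zeta(s-\tau)\la\mu_s^N,\partial_xP_{s,t}g\ra\,ds, \label{duh}\\
h^g(t)=\la\mu_0^N-\mu,P_{0,t}g\ra+\frac{\sqrt{2D}}N\sum_i\int_0^t\partial_yP_{s,t}g(z_i(s))\,dW_i(s).\nonumber
\end{gather}
By Lemmas 1 and 4, $\|h^g(t)\|_2\le C|g|_{1,n}N^{-1/2}$ for all $t$. Put $g_u=\epsilon^{-1}\partial_xP_ux$ and $k_\tau(t)=ck(t-\tau)1_{t\ge\tau}$. The choice $g=x$ yields
\begin{gather}
\zeta=k_\tau*\zeta+h^x+\rho,\qquad \rho(t)=c\int_0^t\zeta(s-\tau)\,e(t,s)\,ds, \label{vol}\\
e(t,s)=\epsilon^{-1}\la\mu_s^N,\partial_x(P_{s,t}-P_{t-s})x\ra+\la\mu_s^N-\pi,g_{t-s}\ra .\nonumber
\end{gather}
Let $\Lambda$ be the resolvent kernel, defined by $\Lambda=k_\tau+k_\tau*\Lambda$. Since $k_\tau$ decays exponentially, the Paley-Wiener theorem says that $\Lambda$ is integrable exactly when (S) holds \cite[Ch.~2]{GLS}.

\medskip\emph{Step 1: (R) is necessary for (U) and for (Q1).} Start from independent units of law $\mu$. By \eqref{life},
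\begin{equation*}
|m(t)+b|\le\|X(t)-m(t)\|_2+\sqrt{KN/(Dt)} .
\end{equation*}
Under (U), choose first $N$ and then $t$ large to obtain (R). Under (Q1), inequality \eqref{tur} with $g=y$ gives $(EX(t)+b)^2\le C/t$ with $C$ independent of $N$. Lemma 2 then gives $(m(t)+b)^2\le C/t$ uniformly on $\cB$.

\medskip\emph{Step 2: (R) implies (U).} Let $|g|_{1,n}\le1$. By \eqref{lip} and Lemma 4,
\begin{equation*}
|\la\mu_t-\pi,g\ra|\le C_T\sup_{s\ge t-T-\tau}|m(s)+b|+Ce^{-\gamma T}.
\end{equation*}
Hence $\la\mu_t-\pi,g\ra\to0$, uniformly in $g$ and on bounded sets. Given $\eta>0$, choose $T$ so that this quantity is below $\eta/2$ at time $T$ for all data in the set $\cB'$ of Lemma 1. For $s\ge T$, restart the assembly from its state at time $s-T$, and apply Lemma 2 with $p=4$. We find
\begin{equation}
\Pr\big(|\la\mu_s^N-\pi,g\ra|>\eta\big)\le C_\eta N^{-2},\qquad s\ge T. \label{near}
\end{equation}
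Use this for $g=x,y$ at late times, together with the moment bounds, and use Lemma 2 at earlier times. This gives (U).

\medskip\emph{Step 3: (R) and (S) imply (Q1).} We claim that for every $\eta>0$,
\begin{equation}
\|\rho(t)\|_2\le2c\eta\sup_{s\le t}\|\zeta(s)\|_2+C_\eta N^{-1/2}. \label{rem}
\end{equation}
By Lemma 4, $|e(t,s)|\le Ce^{-\gamma(t-s)}\la\mu_s^N,e^{n|z|}\ra$. By H\"older's inequality, an event of probability $O(N^{-2})$ therefore contributes $O(N^{-1/2}e^{-\gamma(t-s)})$ to $\|\zeta(s-\tau)e(t,s)\|_2$. So we may discard such events, separately for each $s$.

By Lemma 1 we may then assume $|e(t,s)|\le Ce^{-\gamma(t-s)}$. Choose $T_1$ so that the integral of this bound over $t-s>T_1$ is less than $\eta$. For $t-s\le T_1$, estimate \eqref{lip} and the equation for the Jacobian give
\begin{equation*}
|\partial_x(P_{s,t}-P_{t-s})x|\le C_{T_1}e^{n|z|}\sup_{s'\ge s-\tau}|m(s')+b| .
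\end{equation*}
By (R) and \eqref{near}, there is $T_2$ such that $|e(t,s)|\le\eta/T_1$ for $s\ge T_2$, outside an event of probability $O(N^{-2})$. For $s\le T_2$, Lemma 2 gives $\|\zeta(s-\tau)\|_4\le C_\eta N^{-1/2}$. This proves \eqref{rem}.

Under (S), equation \eqref{vol} now implies
\begin{equation*}
\sup_{s\le t}\|\zeta(s)\|_2\le(1+\|\Lambda\|_{L^1})\Big(2c\eta\sup_{s\le t}\|\zeta(s)\|_2+C_\eta N^{-1/2}\Big).
\end{equation*}
For small $\eta$ we obtain $\sup_t\|\zeta(t)\|_2\le CN^{-1/2}$. Identity \eqref{duh} with $g=y$ gives the same bound for $Y$, once the exceptional event of Lemma 1 is discarded as above. Thus (U) holds at rate $1/N$, and (Q1) follows.

\medskip
In the last two steps the units start independent with law $\pi$, and $\varphi\equiv-b$. Then $m\equiv-b$, $P_{s,t}=P_{t-s}$ and $e(t,s)=\la\mu_s^N-\pi,g_{t-s}\ra$.

\medskip\emph{Step 4: (Q1) excludes zeros on the imaginary axis.} Let $\ell(t)=\la\pi,\partial_yP_tx\ra$. The relation $\partial_yL=L\partial_y-\epsilon^{-1}\partial_x$ and the invariance of $\pi$ give $\dot\ell=-k$. Since $\ell(0)=0$, the Laplace transform of $\ell$ satisfies
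\begin{equation}
\chi(\lambda)=-\lambda\hat\ell(\lambda). \label{ell}
\end{equation}
Suppose that (Q1) holds and $\Delta(i\omega)=0$. Then
\begin{equation*}
\mathcal I:=\int_0^Te^{-i\omega t}(\zeta-k_\tau*\zeta)\,dt=\int_0^Te^{-i\omega s}\zeta(s)\int_{T-s}^\infty e^{-i\omega u}k_\tau(u)\,du\,ds .
\end{equation*}
Hence $\|\mathcal I-E\mathcal I\|_2\le CN^{-1/2}$ with $C$ independent of $T$. The variable $\Gamma=N^{-1/2}\sum_j\int_0^Te^{i\omega s}dW_j$ is centered and $E|\Gamma|^2=T$, so $\sqrt N|E\Gamma\mathcal I|\le C\sqrt T$.

On the other hand, $\mathcal I=\int_0^Te^{-i\omega t}(h^x+\rho)\,dt$, and $\|\rho(t)\|_2\le C_T/N$ by Lemma 2. The It\^o isometry and Lemma 2 give
\begin{equation*}
\lim_{N\to\infty}\sqrt N\,E\Gamma\mathcal I=\sqrt{2D}\int_0^T\!\!\int_0^{T-s}e^{-i\omega u}\ell(u)\,du\,ds=\sqrt{2D}\,T\hat\ell(i\omega)+O(1).
\end{equation*}
Letting $T\to\infty$ shows $\hat\ell(i\omega)=0$. By \eqref{ell} this means $\Delta(i\omega)=1$, a contradiction.

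\medskip\emph{Step 5: a zero with $\Rea\lambda>0$ excludes (Q0).} We follow the linear growth up to a small fixed amplitude, in the manner of \cite{GS}.

Since $\Delta\to1$ at infinity in the half-plane, the zeros have a largest real part $\sigma>0$, attained at finitely many points $\lambda_j$. Choose $\sigma'\in(\sigma/2,\sigma)$ larger than the real parts of all other zeros. Then $\Lambda(u)=\sum_jp_j(u)e^{\lambda_ju}+\Lambda_0(u)$, where the $p_j$ are nonzero polynomials and $e^{-\sigma'u}\Lambda_0(u)$ is integrable \cite[Ch.~7]{GLS}. Let $\nu$ be their largest degree.

Put $\Phi_u=P_u(x+b)+\int_0^u\Lambda(u-s)P_s(x+b)\,ds$. By Lemma 4, $|\Phi_u|_{1,n}\le C(1+u)^\nu e^{\sigma u}$. In $L^2(\pi)$,
\begin{equation*}
u^{-\nu}e^{-\sigma u}\Phi_u=\sum_{\deg p_j=\nu}e^{(\lambda_j-\sigma)u}\psi_j+o(1),
\end{equation*}
where each $\psi_j$ is a nonzero multiple of $(\lambda_j-L)^{-1}(x+b)$. These functions do not vanish, since a constant $x$ would force a constant $y$. The frequencies are distinct, so the squared norm of the sum has a positive time average. Hence $\int_{t-1}^t\la\pi,\Phi_u^2\ra du\ge\kappa t^{2\nu}e^{2\sigma t}$ along a sequence $t\to\infty$. Fix a small $\delta$, and along this sequence take $N=\lceil t^{2\nu}e^{2\sigma t}/\delta^2\rceil$.

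The solution of \eqref{vol} without $\rho$ is
\begin{equation*}
\zeta_0(s)=\la\mu_0^N,\Phi_s\ra+\frac{\sqrt{2D}}N\sum_i\int_0^s\partial_y\Phi_{s-u}(z_i(u))\,dW_i(u).
\end{equation*}
Its two terms are centered and orthogonal. Therefore, with constants independent of $\delta$,
\begin{equation}
\int_{t-1}^t\Var\zeta_0(s)\,ds\ge\kappa\delta^2,\qquad\|\zeta_0(s)\|_8\le C\delta e^{-\sigma(t-s)}\quad(s\le t). \label{lin}
\end{equation}
Introduce $w(s)=e^{\sigma'(t-s)}$ and
\begin{equation*}
Z(s)=\|w\zeta\|_{L^2(0,s)},\quad Z_0=\|w\zeta_0\|_{L^2(0,t)},\quad \Xi^2=e^{2\sigma't}\int_0^t\!\!\int_0^\infty|h^{g_u}(s)|^2du\,ds .
\end{equation*}
Then $\|Z_0\|_8\le C\delta$. Since $|g_u|_{1,n}\le Ce^{-\gamma u}$, also $E\Xi^2\le Cte^{2\sigma't}/N\to0$.

Work on the event $\sup_{s\le t}\la\mu_s^N,e^{n|z|}\ra\le C$, whose probability tends to one by Lemma 1. Identity \eqref{duh} for $g_u$ and the Cauchy-Schwarz inequality give
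\begin{equation*}
|\la\mu_s^N-\pi,g_u\ra|\le|h^{g_u}(s)|+Ce^{-\gamma u}Z(s)/w(s).
\end{equation*}
Insert this into $\rho$. As $w$ is decreasing, the Cauchy-Schwarz and Young inequalities give $\|w^2\rho\|_{L^2(0,s)}\le CZ(s)(Z(s)+\Xi)$. Now $\zeta-\zeta_0=\rho+\Lambda*\rho$, and $e^{-2\sigma'u}\Lambda(u)$ is integrable. So
\begin{equation}
\|w^2(\zeta-\zeta_0)\|_{L^2(0,s)}\le CZ(s)(Z(s)+\Xi),\qquad s\le t. \label{boot}
\end{equation}
Because $w\ge1$, this implies $Z(s)\le Z_0+CZ(s)(Z(s)+\Xi)$. If $\Xi\le\delta$ and $Z_0$ is below a fixed small constant, continuity in $s$ yields $Z(t)\le2Z_0$.

These conditions fail with probability at most $C\delta^8+o(1)$. Using \eqref{boot} where they hold, and fourth moments where they fail, we get
$E\int_{t-1}^t(\zeta-\zeta_0)^2ds\le C\delta^4+o(1)$. With \eqref{lin},
\begin{equation*}
\Big(\int_{t-1}^t\Var X(s)\,ds\Big)^{1/2}\ge\sqrt\kappa\,\delta-C\delta^2-o(1).
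\end{equation*}
For small fixed $\delta$, the right side has a positive limit. So (Q0) fails, at times of order $\log N$.

Steps 1 and 2 prove part (a), and Step 5 proves part (c). Since (Q1) implies (Q0), Steps 1, 3, 4 and 5 prove part (b). \eop

\section{Relation to the bistability of the MF model} \label{s4}

In \cite{FTVB}, bistability is called a necessary condition for the failure of QIA, and it is also used to mark domains where failure must occur. Theorem 2 allows both implications to be tested analytically. In both examples $b>1$, so an isolated noiseless unit has a stable rest state. In both $\tau=0$, so no cycle can be attributed to the delay. Since $s_x$ is bounded, the computation behind \eqref{H} applies to \eqref{mf} and shows that all its orbits enter a fixed compact set.

\subsection{Bistability without failure of QIA}

\noindent\textbf{Corollary.} {\it Given $\epsilon,b,D$, there is $c_0>0$ such that {\rm(Q1)} holds for all $c<c_0$ and all $\tau\ge0$.}

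\emph{Proof.} Let $c\le1$. By Lemma 4, $|\chi|\le C$ on $\Rea\lambda\ge0$, so (S) holds for small $c$. Apply \eqref{V} with $\eta=1/2$. The finite number $\bar V=\limsup_{t\to\infty}\sup_\cB\la\mu_t,V\ra$ then obeys $\bar V\le C+\bar V/2$, with $C$ independent of $\cB$, $c$ and $\tau$. It\^o's formula gives
\begin{equation*}
m(t)+b=\la\mu,P_t(x+b)\ra+c\int_0^t(m(s-\tau)+b)\la\mu_s,g_{t-s}\ra\,ds .
\end{equation*}
So $d=\limsup_{t\to\infty}\sup_\cB|m(t)+b|$ satisfies $d\le cCd$, where $C$ is again independent of $\cB$, $c$ and $\tau$. For $cC<1$ this is (R). \eop

\medskip\emph{Proof of Theorem 3(a).} First let $c=0$. Put $a=b^2-1=0.1025$ and $S=\sqrt{a^2+4D}$. Differentiation gives
\begin{equation*}
F'(-b)=\frac{1+b^2-S}2-\frac{b^2a}S,\qquad
F'''(-b)=1-\frac{3a}S+12b^2\,\frac{S^2-a^2}{S^3}\Big(\frac{b^2a}{S^2}-1\Big).
\end{equation*}
The first expression is negative at $S=0.113$ and positive at $S=0.114$. Between these values $b^2a/S^2>7$ and $(S^2-a^2)/S^3>1$. So $F'(-b)$ increases through zero transversally at some $D_H$, and there $F'''(-b)>-2+84>0$.

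For the Li\'enard system \eqref{mf}, the first Lyapunov coefficient has the sign of $F'''(-b)$ \cite[Sec.~3.4]{GH}. The Hopf bifurcation is therefore subcritical. Fix $D$ slightly below $D_H$. The fixed point is then a sink surrounded by a hyperbolic repelling cycle, and both persist for small $c>0$.

Outside this cycle there is no equilibrium, and all orbits enter a compact set. The return map is analytic, so there are finitely many cycles, and at least one of them attracts from both sides. Thus \eqref{mf} is bistable, while the Corollary gives (Q1). \eop

\subsection{Failure of QIA without bistability}

\emph{Proof of Theorem 3(b).} We first treat the MF model and then locate a zero of $\Delta$.

For $c=3$, the function $us_x(u)/D$ tends to $u/(u^2+2)$ as $D\to0$, uniformly on $\mathbb R$ together with three derivatives. So $F'(-b)=-D/10-D/9+o(D)<0$, and $F'''<0$ everywhere. The fixed point is a sink, and $F(-b+u)<F(-b-u)$ for all $u>0$.

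This inequality excludes closed orbits, by a classical comparison (cf.\ \cite{LMP}). A closed orbit would consist of two arcs $m_x=-b\pm\sqrt{2q_\pm/\epsilon}$ over one interval of $m_y$. They satisfy
\begin{equation*}
dq_\pm/dm_y=F\big(-b\pm\sqrt{2q_\pm/\epsilon}\big)-m_y .
\end{equation*}
Near each end, regard $m_y$ as a function of $q$ and compare the two equations. This gives $q_+<q_-$ just above the lower end and $q_+>q_-$ just below the upper end. But $q_+-q_-$ has a negative derivative at each interior zero, a contradiction. By the Poincar\'e-Bendixson theorem, the sink attracts every orbit.

We now expand $\chi$ in $D$. Let $x(t)$ be the stationary unit on the whole time axis, $\xi=x+b$, and $a=c-1+b^2=3+D/10$. Then $f'(x)=-(a+\beta)$ with $\beta=-2b\xi+\xi^2$, and $a+\beta\ge2$. For $\Rea\lambda>0$, definition \eqref{char} says that $\chi(\lambda)=Ej$, where $(j,l)$ is the stationary solution of
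\begin{equation}
\epsilon\,dj/dt=-(\epsilon\lambda+a+\beta)j-l+\phi,\qquad dl/dt=-\lambda l+j \label{tan}
\end{equation}
with $\phi=1$. For a general stationary source $\phi$, averaging $\frac d{dt}(\epsilon|j|^2+|l|^2)$ gives
\begin{equation}
\|j\|_2\le\|\phi\|_2/2,\quad\text{uniformly in }\Rea\lambda>0. \label{en}
\end{equation}
When $\beta=0$, the solution is $T_\lambda\phi$, the convolution of $\phi$ with $e^{-\lambda t}k_0(t)$. Here $k_0$ has the Laplace transform $\chi_0=(\epsilon\lambda+a+1/\lambda)^{-1}$. The operators $T_\lambda$ are bounded on every $L^p$, uniformly in $\Rea\lambda\ge0$.

Let $\xi_1$ be the stationary Gaussian solution of the linearized unit, and $\xi_2=T_0(b\xi_1^2)$. They are $O(D^{1/2})$ and $O(D)$ in every $L^p$, with $E\xi_1^2=D/a$ and $E\xi_2=0$. Their sum solves the nonlinear equation up to an input of size $O(D^{3/2})$ in $L^2$. Let $\xi_3=\xi-\xi_1-\xi_2$. Averaging the derivative of the quadratic form used for \eqref{lip}, and noting that $(u^3-v^3)(u-v)\ge(u-v)^4/4$, we find
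\begin{equation*}
2\|\xi_3\|_2^2+\tfrac1{12}\|\xi_3\|_4^4\le CD^{3/2}\|\xi_3\|_2 .
\end{equation*}
So $\|\xi_3\|_2=O(D^{3/2})$ and $\|\xi_3\|_4=O(D^{3/4})$.

Split $\beta=\beta_1+\beta_2+\beta_3$, where
\begin{equation*}
\beta_1=-2b\xi_1,\qquad\beta_2=\xi_1^2-2b\xi_2,\qquad\beta_3=\xi^2-\xi_1^2-2b\xi_3 .
\end{equation*}
Then $\|\beta_3\|_2=O(D^{5/4})$. Lemma 1 gives $\|\beta_3\|_6=O(1)$, so $\|\beta_3\|_3=O(D^{5/8})$ by interpolation. Put $j_1=-T_\lambda(\beta_1\chi_0)$ and $j_2=-T_\lambda(\beta_1j_1+\beta_2\chi_0)$. The remainder $j-\chi_0-j_1-j_2$ solves \eqref{tan} with
\begin{equation*}
\phi=-\beta_3\chi_0-(\beta_2+\beta_3)j_1-\beta j_2,\qquad\|\phi\|_2=O(D^{9/8}).
\end{equation*}
Since $Ej_1=0$, estimate \eqref{en} gives
\begin{equation}
\chi=\chi_0+\frac Da\chi_0^2\,(4b^2\Theta-1)+O(D^{9/8}),\qquad\Theta(\lambda)=\int_0^\infty e^{-\lambda t}k_0(t)C_0(t)\,dt, \label{exp}
\end{equation}
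where $C_0$ is the normalized autocorrelation of $\xi_1$.

If $-\alpha_1,-\alpha_2$ are the roots of $\epsilon\lambda^2+a\lambda+1$, then
\begin{equation*}
k_0=\frac{\alpha_2e^{-\alpha_2t}-\alpha_1e^{-\alpha_1t}}{\epsilon(\alpha_2-\alpha_1)},\qquad
C_0=\frac{\alpha_2e^{-\alpha_1t}-\alpha_1e^{-\alpha_2t}}{\alpha_2-\alpha_1},
\end{equation*}
and integration gives
\begin{equation*}
\Theta(\lambda)=\frac{\epsilon\lambda^2+2a\lambda+2}{(\epsilon\lambda+a)(\epsilon\lambda^2+2a\lambda+4)}.
\end{equation*}
Near $\lambda_0=i/\sqrt\epsilon=10i$, the equation $\Delta=0$, that is $1/\chi-c=0$, becomes
\begin{equation*}
\epsilon\lambda+\frac1\lambda+\frac D{10}-\frac Da(4b^2\Theta-1)+O(D^{9/8})=0,\qquad\Rea\lambda>0 .
\end{equation*}
At $D=0$, $\Theta(\lambda_0)$ equals $\Theta_0=(1+60i)/(3+180.3i)$, whose real part is $10821/32517.09>0.33$. Therefore
\begin{equation*}
\lambda_1=\lambda_0+\frac D{2\epsilon}\Big(\frac{4\Theta_0-1}3-\frac1{10}\Big)
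\end{equation*}
has a positive real part of order $D$. On the disc $|\lambda-\lambda_1|\le\Rea\lambda_1/2$ we have $1/\chi-c=2\epsilon(\lambda-\lambda_1)+O(D^{9/8})$. By Rouch\'e's theorem, $\Delta$ has a zero in this disc, and Theorem 2(c) applies. \eop

\section{Conclusion} \label{s5}

For delay-coupled FitzHugh-Nagumo units, the validity of QIA is a matter of the time horizon. On fixed intervals it always holds. Beyond times of order $N/D$, its error equals the amplitude of whatever collective motion is present, even if the attractor is a unique limit cycle. It holds for all times with the central-limit accuracy exactly under conditions (R) and (S), neither of which involves $N$. The bistability of the reduced Gaussian model does not decide the question in either direction. This does not contradict the finite-time normality tests of \cite{FTVB}, but it shows that the rule inferred from them is not a general criterion.

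Some questions remain. The rate-free property (Q0) follows from (R) and is excluded by an unstable zero, but we have not characterized it when (R) fails and no such zero exists. We have not evaluated (R) and (S) at the value $c=0.1$ used in the simulations of \cite{FTVB}. Theorem 3 concerns the two-variable model on which the bistability criterion rests, and we make no claim about the five-variable closure or about the accuracy of the Gaussian approximation in general.

\end{document}
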